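\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal visibility of thermal-light ghost imaging by $N$th-order intensity correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We optimize thermal-light ghost imaging over all nonnegative correlators of the bucket and reference intensities, allowing partial coherence and gray objects. For an object with an effective number $M$ of speckles, the largest visibility at order $N$ is asymptotically $1-\exp[-(32N^3/27M)^{1/2}]$, and we give a correlator that attains it. A prescribed visibility therefore requires $N\propto M^{1/3}$, whereas products of intensity powers require $N\propto M^{1/2}$. We also find, at any $M$, the correlator that reaches a visibility $V$ with the fewest frames at a given contrast-to-noise ratio. For large $M$ this number is, up to bounded factors, $V^{-2}\exp[\frac32(\gamma^2M)^{1/3}]$ with $\gamma=-\ln(1-V)$. Already at third order, the visibility of a binary mask is raised from $2/(M+2)$ to $1/\sqrt{M+1}$.
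\end{abstract}
\maketitle

\section{Introduction}

Ghost images can be formed with classically correlated beams \cite{ben}, and in particular with thermal light \cite{gat,val,fer}. A thermal ghost image lies on a large background, and its visibility falls as the number $M$ of speckles transmitted by the object grows \cite{gat4}.

Correlations of higher order reduce this background. Liu and Kuang \cite{lk} correlated one bucket detector with $N-1$ reference detectors. For a binary mask their visibility is $(N-1)/(M+N-1)$, which is at most $(N-1)/N$. Chen {\it et al.} \cite{chen} and Chan {\it et al.} \cite{chan1,chan2} raised both signals to higher powers, and Cao {\it et al.} \cite{cao} allowed fractional powers. The accompanying growth of the noise was studied in Refs.~\cite{chan1,chan2,cao,aga}. Other correlators use the variance of the difference signal \cite{bri}, intensity thresholds \cite{bas,wen}, or photon-number selection \cite{zero}. Wen \cite{wen} noted that thresholds can bring the visibility close to unity at the expense of image quality. Each of these works evaluates a chosen family of correlators. To our knowledge, neither the largest visibility at a given order nor the least number of frames at a given visibility has been determined. Here we obtain both, with matching upper and lower bounds.

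Section II describes the scheme and derives the joint statistics of the two signals. The maximum visibility at order $N$ is found in Sec.~III, Eq.~(\ref{main1}), and the minimum number of frames in Sec.~IV, Eqs.~(\ref{exact}) and (\ref{main2}). The last section summarizes the results and their scope.

\section{Ghost imaging scheme with a general intensity correlator}

A thermal beam is divided between a test arm, which contains the object and a bucket detector, and one or more reference arms. As in Refs.~\cite{chen,aga}, the reference detectors scan together, so that they record the same normalized intensity. We take the light to be bright and return to shot noise in Sec.~IV.

Write the field on the object as $\sum_k\xi_kE_k(x)$, where the $\xi_k$ are any finite number of independent circular Gaussian amplitudes with $\langle|\xi_k|^2\rangle=1$. For an amplitude transmission $T(x)$, the bucket signal and the normalized reference intensity are
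\begin{equation}
B=\xi^\dagger A\xi,\qquad A_{kl}=\int|T(x)|^2E_k^*(x)E_l(x)\,dx,\qquad I=|u^\dagger\xi|^2 .
\end{equation}
The unit vector $u$ is fixed by the reference optics and the detector position. We choose the unit of $B$ so that the largest of the eigenvalues $\lambda_k\ge0$ of $A$ is one. The variance of $B$ is $\sigma^2=\sum_k\lambda_k^2$.

We compare two image points $j=1,0$, with vectors $u_j$. The covariance $s_j=u_j^\dagger Au_j\in[0,1]$ of $B$ and $I$ is the usual second-order image at point $j$, and we take $s_1>s_0$. The effective number of speckles is
\begin{equation}
M=\sigma^2/(s_1-s_0)^2 .
\end{equation}
By a {\it binary mask} we mean the standard model \cite{aga,cao} in which $A$ is a projector, $s_1=1$ and $s_0=0$. In that case $M$ is the number of open cells.

A {\it correlator} is a function $F(B,I)$ that is nonnegative for $B,I\ge0$ and is averaged over independent frames. It has order at most $N$ if it is a polynomial of total degree at most $N$. Its mean is then a linear combination of the correlation functions $\langle B^mI^n\rangle$ with $m+n\le N$. Following Refs.~\cite{gat4,lk}, we define the visibility by
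\begin{equation}
G_j=\langle F\rangle_j,\qquad V=\frac{G_1-G_0}{G_1},\qquad g=\frac{G_1}{G_0}=e^\gamma=\frac1{1-V}.
\end{equation}
Nonnegativity means that no frame can cancel the background left by another. Without it, any visibility could be produced by subtracting a constant. The scheme of Ref.~\cite{lk} with coinciding reference positions is $F=BI^{N-1}$.

In asymptotic statements $M\to\infty$ with $s_1-s_0$ bounded below by a positive constant. Nothing else is assumed about $A$ and $u_j$. The letters $c,C$ denote positive constants independent of $M$, $N$ and $F$, and $x\asymp y$ means $cy\le x\le Cy$. Thus $\sigma^2\asymp M$. We put
\begin{equation}
z=\frac{B-\langle B\rangle}{\sigma},\qquad r=z^2+I,\qquad \ell=M^{1/3},\qquad w=\frac{e^{-z^2/2-I}}{\sqrt{2\pi}} .
\end{equation}
Let $p_j$ be the density of $(z,I)$ at point $j$, and let $L=p_1/p_0$. Integrals without a differential are over $dz\,dI$ with $I\ge0$.

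We first bound the tails. Since $-\ln(1-x)-x\le x^2$ for $|x|\le1/2$, we have $\langle e^{az}\rangle\le e^{a^2}$ for $|a|\le\sigma/2$. Also, $I$ is exponential with unit mean. Markov's inequality, and the bound $|z|^k\le(k/ea)^ke^{a|z|}$ with $a=\sqrt k$, give
\begin{equation}\label{tail}
\int_{r>t}p_j\le3e^{-t/8}\quad(t\le2\sigma^2),\qquad
\langle|z|^k\rangle\le2k^{k/2}\quad(k\le\sigma^2/4).
\end{equation}
The first bound also holds for $w$, at every $t$.

Next we evaluate $p_j$ in the window $W=\{r\le R\ell\}$, where $R$ is any fixed number, by the saddle-point method \cite{dan}. For real $\zeta<1$, the weight $e^{\zeta B}$ changes the covariance of $\xi$ to $(1-\zeta A)^{-1}$. It therefore makes $I$ exponential with mean $v(\zeta)=u_j^\dagger(1-\zeta A)^{-1}u_j$. Hence
\begin{equation}\label{lap}
\langle e^{\zeta B}|I\rangle_j=e^{\kappa(\zeta)}H(\zeta),\qquad
\kappa=-\sum_k\ln(1-\zeta\lambda_k),\qquad H=\frac{e^{I(1-1/v)}}{v}.
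\end{equation}
This extends analytically to ${\rm Re}\,\zeta<1$, where ${\rm Re}\,v>0$. For $|\zeta|\le1/3$ we have $|v-1|\le1/2$. By Cauchy's estimates the first two derivatives of $\ln H$ are then $O(1+I)$ for $|\zeta|\le1/4$, and
\begin{equation}\label{H}
\ln H(\zeta)=s_j(I-1)\zeta+O[(1+I)|\zeta|^2].
\end{equation}
Similarly, $\kappa=\langle B\rangle\zeta+\sigma^2\zeta^2/2+O(\sigma^2|\zeta|^3)$. In $W$ the real solution of $\kappa'(\theta)=B$ thus satisfies
\begin{equation}\label{saddle}
\theta=z/\sigma+O(z^2/\sigma^2)=O(1/\ell),\qquad \kappa(\theta)-\theta B=-z^2/2+O(1).
\end{equation}
Inverting Eq.~(\ref{lap}) along $\zeta=\theta+i\omega$ gives
\begin{equation}\label{inv}
p_j=\frac{\sigma}{2\pi}e^{-I+\kappa(\theta)-\theta B}H(\theta)
\int\varphi(\omega)\frac{H(\theta+i\omega)}{H(\theta)}\,d\omega,\qquad
\varphi=e^{\kappa(\theta+i\omega)-\kappa(\theta)-i\omega B}.
\end{equation}
By Bernoulli's inequality,
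\[
|\varphi|\le\prod_k(1+\lambda_k^2\omega^2/2)^{-1/2}\le(1+\omega^2/2)^{-\sigma^2/2}.
\]
Moreover ${\rm Re}\,v\ge c/(1+\omega^2)$ and $H(\theta)\asymp1$, so the ratio in the integrand is at most $C(1+\omega^2)e^I$ in modulus. The range $|\omega|>1/8$ therefore contributes $O(e^{-cM})$.

For $|\omega|\le1/8$ we have $|\varphi|\le e^{-\sigma^2\omega^2/5}$, and Taylor's formula gives
\[
|\varphi-e^{-\kappa''(\theta)\omega^2/2}|\le C\sigma^2|\omega|^3e^{-\sigma^2\omega^2/5}.
\]
On this range it follows that $\int\varphi\,d\omega\sim\sqrt{2\pi}/\sigma$ and $\int\omega\varphi\,d\omega=O(\sigma^{-3})$. The ratio in Eq.~(\ref{inv}) equals
\[
1+i\omega H'(\theta)/H(\theta)+O[(1+I)^2\omega^2e^{C(1+I)|\omega|}].
\]
Since $1+I=o(\sigma)$, the integral in Eq.~(\ref{inv}) is $\int\varphi\,d\omega$ times $1+O[(1+I)^2/M]$. The function $\varphi$ does not depend on $j$. Using Eqs.~(\ref{H}) and (\ref{saddle}), we obtain, uniformly in $W$,
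\begin{equation}\label{local}
p_j\asymp w,\qquad \ln L=\frac{(I-1)z}{\sqrt M}+O\!\left[\frac{(1+r)^2}{M}\right].
\end{equation}
In particular $L$ is bounded in $W$, and
\begin{equation}\label{Lm1}
|L-1|\le Cr^{3/2}/\sqrt M\qquad(1\le r\le R\ell).
\end{equation}

Equation (\ref{local}) shows that a frame carries a contrast of order one when $Iz$ is of order $\sqrt M$. The most probable such frames have both $I$ and $z^2$ of order $M^{1/3}$. This is the origin of the cube roots below.

\section{Maximum visibility of ghost images}

Let $V_N$ be the supremum of $V$ over all correlators of order at most $N$. We consider $N\to\infty$ with $N=O(\ell)$, and write
\begin{equation}
\gamma_N=\left(32N^3/27M\right)^{1/2}.
\end{equation}

We begin by locating the frames that contribute to a polynomial $F$ of degree at most $N$. The localization of weighted polynomials is a known principle \cite{ms}, and we derive the form needed here. The function $Fw$ is a combination of the orthonormal functions proportional to
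\[
H_m(z)e^{-z^2/2}\,(-1)^nL_n(2I)e^{-I},\qquad m+n\le N,
\]
where $H_m$ and $L_n$ are the Hermite and Laguerre polynomials. These functions are uniformly bounded \cite{as}, so $\|Fw\|_\infty\le CN\|Fw\|_2$. Together with $\|Fw\|_2^2\le\|Fw\|_\infty\|Fw\|_1$, this gives
\begin{equation}\label{nik}
\|Fw\|_2\le CN\|Fw\|_1,\qquad \|Fw\|_\infty\le CN^2\|Fw\|_1 .
\end{equation}
By the three-term recurrences, multiplication by $z^2$ and by $I$ are symmetric matrices with nonnegative entries in this basis. Their row sums are at most $2m+2$ and $2n+1$. The norm of such a matrix does not exceed its largest row sum. If $P$ has degree $d$, then $rP$ has degree $d+2$, and so $\|rPw\|_2\le(2d+7)\|Pw\|_2$. Iterating,
\[
\|r^kFw\|_2\le(2N+4k+3)^k\|Fw\|_2 .
\]
Fix $0<\epsilon<1$, and set $r_0=2N(1+\epsilon)$ and $k=\lfloor\epsilon N/4\rfloor$. The region $r\le t$ has area $\frac43t^{3/2}$. For large $N$ the Cauchy-Schwarz inequality and Eq.~(\ref{nik}) now yield
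\begin{equation}\label{loc1}
\int_{r>r_0}r^{3/2}|F|w\le r_0^{9/4}\left(\frac{2N+4k+3}{r_0}\right)^k\|Fw\|_2\le e^{-cN}\|Fw\|_1 .
\end{equation}

Outside $W$ we must use the true densities. On the rectangle $|z|\le\sqrt N$, $0\le I\le2N$, Eq.~(\ref{nik}) gives $|F|\le C^N\|Fw\|_1$. A polynomial of degree at most $N$ that is bounded by one on $[-1,1]$ is bounded by $(2|t|)^N$ for $|t|\ge1$ \cite{riv}. Applying this along lines through the center of the rectangle gives, everywhere,
\[
|F|\le C^N(1+r/N)^N\|Fw\|_1 .
\]
Equation (\ref{tail}) and $\langle I^{2N}\rangle=(2N)!$ imply $\langle(1+r/N)^{2N}\rangle_j\le C^N$. These constants do not depend on $R$. Since $N=O(\ell)$, we can fix $R$ so large that $r_0\le R\ell$ and, by the Cauchy-Schwarz inequality,
\begin{equation}\label{loc2}
\int_{r>R\ell}|F|p_j\le C^Ne^{-R\ell/16}\|Fw\|_1\le e^{-\ell}\|Fw\|_1 .
\end{equation}

We can now bound the visibility. A correlator is nonnegative in $W$, because $\langle B\rangle\ge\sigma^2$ makes $B>0$ there. Equations (\ref{local}) and (\ref{loc1}) then give $G_0\ge c\|Fw\|_1$. Let $L_*=\max(1,\sup_{r\le r_0}L)$. The region $r\le r_0$ makes no positive contribution to $G_1-L_*G_0$, so Eqs.~(\ref{Lm1}), (\ref{loc1}) and (\ref{loc2}) give
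\[
G_1-L_*G_0\le C(M^{-1/2}e^{-cN}+e^{-\ell})G_0 .
\]
The maximum of $Iz$ for $z^2+I\le r_0$ is $2(r_0/3)^{3/2}$. The remaining terms of $\ln L$ in that region are $O(\sqrt{N/M}+N^2/M)=o(\gamma_N)$. Consequently
\begin{equation}\label{upper}
\ln g\le[(1+\epsilon)^{3/2}+o(1)]\gamma_N
\end{equation}
uniformly over all correlators of order at most $N$.

To attain this bound we use squares of sums of orthogonal polynomials, a device familiar from polynomial optimization \cite{dkl}. The orthonormal polynomials for $w$ are $a_m(z)=H_m(z/\sqrt2)/\sqrt{2^mm!}$ and $b_n(I)=(-1)^nL_n(I)$. They obey
\[
za_m=\sqrt{m+1}\,a_{m+1}+\sqrt m\,a_{m-1},\qquad
Ib_n=(n+1)b_{n+1}+(2n+1)b_n+nb_{n-1}.
\]
With $m_0=\lfloor N/6\rfloor$, $n_0=\lfloor N/3\rfloor$ and $J=\lfloor\sqrt N\rfloor$, we take
\begin{equation}\label{FN}
F_N=\frac1{J^2}\left[\sum_{i=0}^{J-1}a_{m_0-i}(z)\right]^2\left[\sum_{i=0}^{J-1}b_{n_0-i}(I)\right]^2 .
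\end{equation}
Its order is at most $N$, and $F_Nw$ is a product probability density. Denoting averages over this density by a bar, the recurrences give
\[
\overline z\sim2\sqrt{m_0},\quad \overline{z^2}\le4(m_0+1),\quad
\overline I\sim4n_0,\quad \overline{I^2}\le(4n_0+2)^2,\quad \overline{r^2}=O(N^2).
\]
Thus $(I-1)z/\sqrt M$ has mean asymptotic to $8n_0\sqrt{m_0/M}\sim\gamma_N$, and standard deviation $o(\gamma_N)$.

Let $\mu$ be the probability density proportional to $F_Np_0$ on $W$. By Eqs.~(\ref{local}) and (\ref{loc1}), $\mu\le CF_Nw$, and therefore $\int|\ln L-\gamma_N|\mu=o(\gamma_N)$. Equation (\ref{loc2}) and Jensen's inequality give
\[
g\ge(1-Ce^{-\ell})\int L\mu\ge e^{[1-o(1)]\gamma_N}.
\]
Since $\epsilon$ in Eq.~(\ref{upper}) is arbitrary, we arrive at
\begin{equation}\label{main1}
V_N=1-\exp\left\{-[1+o(1)]\sqrt{\frac{32N^3}{27M}}\right\}
\qquad[N\to\infty,\ N=O(M^{1/3})].
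\end{equation}
The correlator (\ref{FN}) attains this value. The only properties of the object that it uses are the mean and variance of the bucket signal. As $V_N$ is nondecreasing in $N$, the least order that gives a fixed visibility $0<V<1$ is
\begin{equation}\label{order}
N_{\min}\sim\left(27\gamma^2M/32\right)^{1/3}.
\end{equation}

For comparison, consider $F=B^mI^n$ with $m,n\ge0$ and a binary mask. The known moments \cite{cao} give
\[
g=\frac{\Gamma(M+m+n)\Gamma(M)}{\Gamma(M+m)\Gamma(M+n)}.
\]
Since $1/x\le(\ln\Gamma)''(x)\le1/(x-1)$ for $x>1$,
\begin{equation}\label{pow}
\frac{mn}{M+m+n}\le\ln g\le\frac{mn}{M-1}.
\end{equation}
The best product of powers therefore needs $N\sim2\sqrt{\gamma M}$, and the scheme of Ref.~\cite{lk} needs $N\sim(g-1)M$. Both exceed Eq.~(\ref{order}) by a power of $M$.

A large gain is already available at $N=3$. For a binary mask put $q=\sqrt{M+1}$ and
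\begin{equation}\label{third}
F=(B-q^2+q)^2I .
\end{equation}
At the dark point, $B$ is independent of $I$ and has mean and variance $M$, so $G_0=M+(q-1)^2=2q(q-1)$. At the bright point, weighting by $I$ turns $B$ into a gamma variable with mean and variance $M+1$, so $G_1=2q^2$. Hence, exactly,
\begin{equation}
V=1/\sqrt{M+1}.
\end{equation}
For every $M\ge1$ this exceeds the value $2/(M+2)$ given by $BI^2$ and $B^2I$. At $M=10^4$ it is about $1\%$ instead of $0.02\%$. At $M=1$ it is $1/\sqrt2$, above the bound $2/3$ that holds for the third-order correlator of Ref.~\cite{lk}.

\section{Minimum number of frames}

We measure noise by the usual contrast-to-noise ratio $\chi$ \cite{chan2}. The number of independent frames needed to reach it is
\begin{equation}
K=\chi^2\,\frac{{\rm Var}_1F+{\rm Var}_0F}{(G_1-G_0)^2}.
\end{equation}
Let $K_{\min}(V)$ be the infimum of $K$ over all correlators, polynomial or not, with visibility at least $V$. Adding a positive constant to $F$ lowers the visibility and leaves $K$ unchanged. After rescaling we may therefore assume $G_0=1$ and $G_1=g=1/(1-V)$. Then
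\[
K=\chi^2\,\frac{S-g^2-1}{(g-1)^2},\qquad S=\int F^2(p_1+p_0).
\]

We minimize $S$ by a likelihood-ratio argument of the Neyman-Pearson type \cite{np}. Write $x_+=\max(x,0)$. For every $h<g$, nonnegativity and the Cauchy-Schwarz inequality give
\begin{equation}\label{cs}
g-h=\int F(p_1-hp_0)\le\sqrt{S\,\Phi(h)},\qquad
\Phi(h)=\int\frac{(p_1-hp_0)_+^2}{p_1+p_0}.
\end{equation}
Equality holds when $F$ is proportional to
\begin{equation}\label{Fh}
F^{(h)}=\frac{(L-h)_+}{L+1}.
\end{equation}
Suppose that $L>g$ with positive probability at the dark point. The ratio $G_1/G_0$ of $F^{(h)}$ is then continuous for $-1\le h\le g$. It equals one at $h=-1$ and exceeds $g$ at $h=g$, so it equals $g$ at some intermediate $h$. That correlator is optimal, and
\begin{equation}\label{exact}
K_{\min}(V)=\frac{\chi^2}{(g-1)^2}\left[\max_{h<g}\frac{(g-h)^2}{\Phi(h)}-g^2-1\right].
\end{equation}
No limit has been taken here. For a binary mask with $M\ge3$, the gamma densities \cite{cao} give $L=(M-1)e^I(B-I)_+^{M-2}/B^{M-1}$. This is unbounded, so Eq.~(\ref{exact}) applies to every $0<V<1$.

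We now evaluate $K_{\min}$ for a general object. Let $V\sqrt M\to\infty$ with $V$ bounded away from one, and put
\[
\Lambda=(\gamma^2M)^{1/3},\qquad \beta=\gamma/\Lambda=\sqrt{\Lambda/M}.
\]
Then $\Lambda\to\infty$ and $\Lambda=O(\ell)$. Fix $R$ with $R\ell\ge20\Lambda+8\ell$. Since $\Lambda^2/M=\gamma\beta$, Eq.~(\ref{local}) provides a constant $a$ such that
\begin{equation}\label{inner}
|\ln L-Iz/\sqrt M|\le a\beta\qquad(r\le20\Lambda).
\end{equation}
For $\eta=\gamma+O(\beta)$ and $k=0,2$, integration over $I$ gives
\begin{equation}\label{laplace}
\int_{Iz>\eta\sqrt M}\left(\frac{Iz}{\sqrt M}-\eta\right)^kw
=\frac{k!}{\sqrt{2\pi}}\int_0^\infty\left(\frac z{\sqrt M}\right)^ke^{-z^2/2-\eta\sqrt M/z}dz
\asymp\beta^ke^{-3\Lambda/2}.
\end{equation}
The last step is Laplace's method. With $z=z_0t$ and $z_0^3=\eta\sqrt M$, the exponent is $-z_0^2(t^2/2+1/t)$. It is largest at $t=1$, and $z_0^2=\Lambda+O(1)$.

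For an upper bound on $K_{\min}$, let $F=1$ on the frames with
\begin{equation}\label{counter}
Iz>(\gamma+a\beta)\sqrt M,\qquad r\le20\Lambda,
\end{equation}
and $F=0$ otherwise. These frames have $L\ge g$, so the visibility is at least $V$. Equations (\ref{tail}), (\ref{local}) and (\ref{laplace}) give $G_0\ge ce^{-3\Lambda/2}$. Since ${\rm Var}_jF\le G_j$,
\[
K\le\frac{\chi^2(g+1)}{(g-1)^2G_0}\le C\chi^2V^{-2}e^{3\Lambda/2}.
\]

For a lower bound, take $h=ge^{-\beta}\ge1$ in Eq.~(\ref{cs}) and split $\Phi(h)$ into three regions. For $r\le20\Lambda$, Eq.~(\ref{inner}) gives
\[
(L-h)_+\le C[Iz/\sqrt M-\gamma+(a+1)\beta]_+ ,
\]
so by Eq.~(\ref{laplace}) this region contributes at most $C\beta^2e^{-3\Lambda/2}$. For $20\Lambda<r\le R\ell$, Eq.~(\ref{Lm1}) bounds the integrand by $Cr^3w/M$, whose integral is $O(e^{-2\Lambda}/M)$. For $r>R\ell$ the integrand is at most $p_1$, whose integral is also $O(e^{-2\Lambda}/M)$ by Eq.~(\ref{tail}). Since $1/M\le\beta^2$, we have $\Phi(h)\le C\beta^2e^{-3\Lambda/2}$. As $g-h\ge c\beta$, Eq.~(\ref{cs}) gives $S\ge ce^{3\Lambda/2}$. Combining the two bounds,
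\begin{equation}\label{main2}
K_{\min}(V)\asymp\frac{\chi^2}{V^2}\exp\left[\frac32(\gamma^2M)^{1/3}\right].
\end{equation}
Counting the frames that satisfy Eq.~(\ref{counter}) is thus optimal up to a bounded factor. Equation (\ref{main2}) also fixes what a polynomial number of frames can achieve. For $K=\chi^2M^\alpha$ with $\alpha>1$, the largest visibility is asymptotic to $[\frac23(\alpha-1)\ln M]^{3/2}/\sqrt M$.

We compare this with the best product of powers $B^mI^n$, for a binary mask, fixed $V$ and real $m,n\ge0$. Put $\rho=\langle F^2\rangle_1/G_1^2$, so that $K\ge\chi^2(\rho-1)$. For a positive variable $Y$ let $\rho_Y(t)=\langle Y^{2t}\rangle/\langle Y^t\rangle^2$, which is nondecreasing for $t\ge0$ because moments are log-convex. At the bright point $B$ and $I/B$ are independent. Hence
\[
\rho=\rho_B(m+n)\,\rho_{I/B}(n)=\rho_B(m+n)\,\rho_I(n)/\rho_B(n),
\]
and $\rho$ is nondecreasing in $m$ and $n$. As in Eq.~(\ref{pow}), $t^2/(M+2t)\le\ln\rho_B(t)\le t^2/(M-1)$. Stirling's formula gives $\ln\rho_I(n)=n\ln4+O[\ln(n+2)]$. Therefore
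\[
\ln\rho=m^2/M+2n\ln2+o(\Lambda)\qquad(m\le2\sqrt{\Lambda M},\ n\le2\Lambda).
\]
Outside this range, monotonicity gives $\ln\rho\ge[4\ln2-o(1)]\Lambda$. Inside it, Eq.~(\ref{pow}) requires $mn\ge\gamma(M-1)$, and the inequality of arithmetic and geometric means gives $\ln\rho\ge[3(\ln2)^{2/3}-o(1)]\Lambda$. This smaller value is reached with $m^2/M\sim n\ln2$ and $mn\sim\gamma M$. For that choice the corresponding ratio at the dark point, $\rho_B(m)\rho_I(n)$, has the same exponent. Thus
\begin{equation}\label{Kpow}
K_{\rm powers}=\chi^2\exp\left\{[3(\ln2)^{2/3}+o(1)](\gamma^2M)^{1/3}\right\}.
\end{equation}
The coefficient is about $2.35$, against $3/2$ in Eq.~(\ref{main2}). At fixed $\chi$, the optimal number of frames is therefore roughly the $0.64$th power of the best number for products of powers. The choice $m=1$ of Ref.~\cite{lk} requires $n\ge(g-1)M$, and then $\rho\ge\rho_B(n)$ is exponential in $M$.

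The third-order correlator (\ref{third}) also saves frames. At both points the moments of $F/M$ tend to those of $(z+1)^2I$ under $w$, which has mean $2$ and variance $16$. Hence $K\sim8\chi^2M$, whereas $B^2I$ needs $K\sim\chi^2M^2/2$ and $BI^2$ needs $K\sim5\chi^2M^2/2$.

Shot noise cannot improve on these limits. Given $B$ and $I$, the photon counts are Poisson variables. Replace a nonnegative function of the counts by its conditional mean. This gives a correlator with the same $G_j$ and no larger variances, and a polynomial goes into a polynomial of no larger degree. The upper bound in Eq.~(\ref{main1}) and the lower bound in Eq.~(\ref{main2}) therefore hold at every brightness, provided the mean reference count is the same at the two points.

\section{Concluding remarks}

We have determined how much visibility a thermal ghost image can have at a given correlation order, and how many frames a given visibility costs. The least order grows as $M^{1/3}$, compared with $M$ for the scheme of Liu and Kuang and $M^{1/2}$ for the best products of powers. The logarithm of the least number of frames grows as $\frac32(\gamma^2M)^{1/3}$. In both laws the object and the coherence of the source enter only through $M$.

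The two optima are reached by different correlators, and we have proved that they are attained only for bright light. The results concern nonnegative correlators of the bucket signal and one reference point. They do not restrict background-subtracted imaging \cite{chan2}, for which the visibility is not a meaningful figure of merit, or reconstructions that use the whole reference pattern. It remains open to find the least number of frames when the order is also limited, and the corresponding limits when the reference detectors read different points.

\end{document}
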